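\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pr}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mat}{\mathrm{Mat}_{n\times n}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The Multiplicative Inverse Eigenvalue Problem\\
by a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Let $\cZ$ be an affine variety of $n\times n$ matrices over an
  algebraically closed field. A theorem of Rosenthal and Wang says
  that, for generic $M$, the products $MZ$ with $Z\in\cZ$ realize a
  generic set of characteristic polynomials precisely when
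  $\dim\cZ\geq n$ and the determinant is nonconstant on $\cZ$.

  We give a short proof which uses only principal minors and two
  textbook facts about dimension. No derivatives are taken, and the
  proof is valid in every characteristic.\bigskip

\noindent
{\bf Keywords:} Inverse eigenvalue problems, principal minors, fiber
dimension theorem.
\end{abstract}

\section{Introduction}

In an inverse eigenvalue problem one tries to give a matrix a
prescribed spectrum by modifying it in a restricted way. Many such
problems, together with their applications, are described in Chu's
survey~\cite{ch98}. This paper concerns the case where the
modification is a multiplication. Write $\mat\cong\F^{n^2}$ for the
$n\times n$ matrices over a field $\F$, and fix a matrix $M\in\mat$
and a set $\cZ\subset\mat$ of admissible factors.

\begin{prob}\label{problem}
  For a prescribed monic polynomial $p(\lambda)$ of degree $n$, decide
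  whether the equation
  $$
  \det(\lambda I-MZ)=p(\lambda)
  $$
  has a solution $Z\in\cZ$.
\end{prob}

The classical case is that of diagonal factors.
Friedland~\cite{fr75,fr77} proved that over the complex numbers every
$p(\lambda)$ is then attained, provided that no principal minor of $M$
vanishes. Dias da~Silva~\cite{di86} treated diagonal factors over
arbitrary algebraically closed fields. Rosenthal and Wang~\cite{ro01},
continuing work on the additive problem~\cite{he97,ro00}, allowed
$\cZ$ to be any affine variety. Their main theorem, restated below as
Theorem~\ref{main}, determines when the problem can be solved for
generic $M$ and $p(\lambda)$.

The only earlier proof of that theorem known to us is the original
one. It passes to power sums by Newton's identities, linearizes at a
suitable smooth point of $\cZ$, and factors the Jacobian through a
Vandermonde matrix. The decisive step is quoted from Helton, Rosenthal
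and Wang~\cite{he97}: a linear space of matrices of dimension at least
$n$, on which the trace is not identically zero, has a conjugate in
which every diagonal occurs. This yields one good matrix $M$, and an
openness statement is then invoked to reach a generic $M$.

The proof given here needs none of these steps. It rests on the
observation that, for a nonscalar matrix $Y$, asking $MY$ and $M$ to
have the same characteristic polynomial imposes at least $n-1$
conditions on $M$ (Proposition~\ref{key}). The theorem follows by
counting the dimension of the set of such pairs $(M,Y)$. The count
also covers positive characteristic. That case is included in the
statement in~\cite{ro01}, but the example at the end of the paper
shows that the Jacobian may then be nowhere surjective.

Three familiar devices enter the proof. Testing a diagonal matrix
against the principal minor indexed by its support is the mechanism
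behind Friedland's theorem~\cite{fr75,fr77}. The choice of a basis
containing $v$ and $Yv$ is the usual first step in proving the
theorems of Fillmore~\cite{fi69} and Sourour~\cite{so86} on nonscalar
matrices. Projecting a set of pairs to both factors is the standard
way to prove Bertini's theorem~\cite[Chapter II, Theorem 8.18]{ha77}.
We also mention the recent work of Cobb, Faust and
Kretschmer~\cite{co26}, who characterize by principal minors the
matrices whose spectrum survives the addition of some nonzero diagonal
matrix. None of the theorems named in this paragraph is assumed below.

\section{Preliminaries}

From now on $\F$ is algebraically closed, of any characteristic, and
topological terms refer to the Zariski topology. As in~\cite{ha77},
varieties are irreducible. The dimension of a locally closed set is
the largest dimension of its components, and
$\dim\emptyset=-\infty$.

For $A\in\mat$ and a nonempty set $J\subset\{1,\dots,n\}$, let $A_J$
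be the principal minor of $A$ with rows and columns in $J$. The
characteristic polynomial of $A$ is
\begin{equation}\label{minors}
  \chi(A)=\lambda^n+\sum_{k=1}^n(-1)^k\sigma_k(A)\lambda^{n-k},
  \qquad \sigma_k(A)=\sum_{|J|=k}A_J .
\end{equation}
We regard monic polynomials of degree $n$ as points of $\F^n$.
Problem~\ref{problem} then asks for the image of the morphism
\begin{equation}\label{psi}
  \psi_M:\ \cZ\longrightarrow\F^n,\qquad Z\longmapsto\chi(MZ).
\end{equation}

We take two facts from algebraic geometry. The first is the fiber
dimension theorem~\cite[Chapter I, \S 8, Theorems 2 and 3]{mu99}.

\begin{pr}\label{fiber}
  Let $f:\cX\to\cY$ be a morphism of varieties, and let $\cV$ be the
  closure of $f(\cX)$. Every nonempty fiber of $f$ has dimension at
  least $\dim\cX-\dim\cV$. Over some nonempty open subset of $\cV$ all
  fibers are nonempty and have exactly this dimension.
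\end{pr}

If $\cX$ and $\cY$ are locally closed sets, possibly reducible, then
applying this to each component of $\cX$ gives the usual two
consequences:
\begin{itemize}
\item[(a)] If all fibers of $f$ have dimension at most $r$, then
  $\dim\cX\leq\dim\cY+r$.
\item[(b)] If $\cY=\F^m$, then over some nonempty open subset of
  $\F^m$ all fibers of $f$ have dimension at most $\dim\cX-m$.
\end{itemize}
In (b) the open set is chosen to avoid the images of those components
which do not map densely.

The second fact is the projective dimension
theorem~\cite[Chapter I, Theorem 7.2]{ha77}, in the following form for
cones.

\begin{pr}\label{cone}
  Let $\cC\subset\F^m$ be the zero set of a family of homogeneous
  polynomials, and let $\cL\subset\F^m$ be a linear subspace with
  $\cC\cap\cL=\{0\}$. Then $\dim\cC\leq m-\dim\cL$.
\end{pr}

\section{New Proof}

Following~\cite{ro01}, we call a subset of $\F^m$ \emph{generic} if it
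contains a nonempty open set. Problem~\ref{problem} is
\emph{generically solvable} if $\psi_M(\cZ)$ is a generic subset of
$\F^n$ for every $M$ in a generic subset of $\mat$.

\begin{theorem}[{Rosenthal and Wang~\cite[Theorem 3.1]{ro01}}]
  \label{main}
  For an affine variety $\cZ\subset\mat$ over an algebraically closed
  field, the following are equivalent:
  \begin{itemize}
  \item[\rm(i)] Problem~\ref{problem} is generically solvable.
  \item[\rm(ii)] $\dim\cZ\geq n$ and the determinant is nonconstant on
    $\cZ$.
  \end{itemize}
\end{theorem}

We first hold the factor fixed and let $M$ vary.

\begin{pr}\label{key}
  If $Y\in\mat$ is not a scalar multiple of $I$, then
  $$
  \cC_Y=\{M\in\mat\mid\chi(MY)=\chi(M)\}
  $$
  has dimension at most $n^2-(n-1)$.
\end{pr}

\begin{proof}
  Since $Y$ is nonscalar, there is a vector $v$ such that $v$ and $Yv$
  are linearly independent. Given a nonempty
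  $J\subset\{1,\dots,n-1\}$, pick $j\in J$ and an invertible matrix
  $S$ with $j$th column $v$ and $n$th column $Yv$. The $j$th column of
  $S^{-1}YS$ is then $(0,\dots,0,1)^t$, so $(S^{-1}YS)_J=0$. Hence
  each of the finitely many open sets
  $$
  \{S\in GL_n\mid (S^{-1}YS)_J\neq1\}
  $$
  is nonempty. As $GL_n$ is irreducible, they have a common point $S$.
  Replacing $Y$ by $S^{-1}YS$ replaces $\cC_Y$ by $S^{-1}\cC_YS$, so
  we may assume that
  $$
  Y_J\neq1\quad\mbox{for all nonempty }J\subset\{1,\dots,n-1\}.
  $$

  Let $\cL$ be the $(n-1)$-dimensional space of matrices
  $D=\mathrm{diag}(d_1,\dots,d_{n-1},0)$. For a nonzero $D\in\cL$ put
  $J=\{j\mid d_j\neq0\}$ and $k=|J|$. In both $D$ and $DY$ the rows
  outside $J$ are zero, so~\eqref{minors} gives
  $$
  \sigma_k(DY)-\sigma_k(D)=(Y_J-1)\prod_{j\in J}d_j\neq0 .
  $$
  Thus $\cC_Y\cap\cL=\{0\}$. The equations
  $\sigma_i(MY)-\sigma_i(M)=0$ which define $\cC_Y$ are homogeneous in
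  $M$, and Proposition~\ref{cone} gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  If $\psi_M(\cZ)$ is dense in $\F^n$ for even one $M$, then
  $\dim\cZ\geq n$ and the last coordinate $(-1)^n\det M\det Z$ of
  $\psi_M$ is nonconstant. So (i) implies (ii).

  Assume (ii) and put $d=\dim\cZ$. Being nonconstant, the determinant
  is nonzero at some $Z_0\in\cZ$. After replacing $\cZ$ by
  $Z_0^{-1}\cZ$ and $M$ by $MZ_0$, we may assume that $I\in\cZ$.
  Consider the locally closed sets
  \begin{align*}
    \cY&=\{Y\in\cZ\mid \det Y=1,\ Y\mbox{ nonscalar}\},\\
    \cW&=\{(M,Y)\in\mat\times\cY\mid\chi(MY)=\chi(M)\}.
  \end{align*}
  The equation $\det Y=1$ defines a proper closed subset of the
  variety $\cZ$, so $\dim\cY\leq d-1$. The fibers of the projection
  $\cW\to\cY$ are the sets $\cC_Y$. By Proposition~\ref{key} and (a),
  $$
  \dim\cW\leq(d-1)+n^2-(n-1)=n^2+d-n.
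  $$
  Now apply (b) to the projection $\cW\to\mat$. It gives a nonempty
  open set $U\subset GL_n$ such that for every $M\in U$ the set
  $\cW_M=\{Y\in\cY\mid\chi(MY)=\chi(M)\}$ has dimension at most $d-n$.

  Fix $M\in U$. If $\psi_M(Z)=\psi_M(I)$, then $\det(MZ)=\det M\neq0$,
  so $\det Z=1$. Therefore $Z$ either lies in $\cW_M$ or is one of the
  finitely many matrices $\omega I$ with $\omega^n=1$. Since
  $d-n\geq0$, the fiber of $\psi_M$ through $I$ has dimension at most
  $d-n$. By the first assertion of Proposition~\ref{fiber}, the
  closure of $\psi_M(\cZ)$ has dimension at least $n$ and so equals
  $\F^n$. By the second, $\psi_M(\cZ)$ contains a nonempty open subset
  of $\F^n$. This proves (i).
\end{proof}

We add two comments on the statement. First, (i) is equivalent to the
condition that the solvable pairs $(M,p)$ form a generic subset of
$\mat\times\F^n$. Indeed, these pairs are the image of the morphism
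$(M,Z)\mapsto(M,\psi_M(Z))$. Under (i) this image is dense, and hence
generic by Proposition~\ref{fiber}. Conversely, a nonempty open set of
pairs has a nonempty open slice over each $M$ in a nonempty open set.

Second, if $\cZ$ is a reducible algebraic set, then the problem is
generically solvable exactly when some component satisfies (ii),
because $\psi_M(\cZ)$ can be dense only if the image of a component is
dense. Both parts of (ii) must hold on the same component, as the
union of $SL_n$ and the line of scalar matrices shows for $n\geq2$.

We close with an application which is out of reach of the Jacobian
criterion. Let $\F$ have characteristic $q>0$, let $n=2$, and let
$$
\cZ=\left\{\left[\begin{array}{cc}x&1\\ xy-x^q&y\end{array}\right]
\ \middle|\ x,y\in\F\right\}.
$$
This is a smooth closed surface, isomorphic to $\F^2$ through its
diagonal entries, and on it $\det Z=x^q$. For every $M$ the last
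coordinate $x^q\det M$ of $\psi_M$ has zero differential, so the
Jacobian of $\psi_M$ is surjective at no point of $\cZ$. Condition
(ii) holds all the same, and by Theorem~\ref{main} the problem is
generically solvable.

\begin{thebibliography}{99}

\bibitem{ch98}
M.~T. Chu.
\newblock Inverse eigenvalue problems.
\newblock {\em SIAM Rev.}, 40:1--39, 1998.

\bibitem{co26}
J.~Cobb, M.~Faust, and A.~Kretschmer.
\newblock Inverse eigenvalue problems, Floquet isospectrality and the
Hilbert--Chow morphism.
\newblock Preprint, arXiv:2601.09604, 2026.

\bibitem{di86}
J.~A. Dias~da Silva.
\newblock On the multiplicative inverse eigenvalue problem.
\newblock {\em Linear Algebra Appl.}, 78:133--145, 1986.

\bibitem{fi69}
P.~A. Fillmore.
\newblock On similarity and the diagonal of a matrix.
\newblock {\em Amer. Math. Monthly}, 76:167--169, 1969.

\bibitem{fr75}
S.~Friedland.
\newblock On inverse multiplicative eigenvalue problems for matrices.
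\newblock {\em Linear Algebra Appl.}, 12:127--137, 1975.

\bibitem{fr77}
S.~Friedland.
\newblock Inverse eigenvalue problems.
\newblock {\em Linear Algebra Appl.}, 17:15--51, 1977.

\bibitem{ha77}
R.~Hartshorne.
\newblock {\em Algebraic Geometry}.
\newblock Springer-Verlag, New York, 1977.

\bibitem{he97}
W.~Helton, J.~Rosenthal, and X.~Wang.
\newblock Matrix extensions and eigenvalue completions, the generic
case.
\newblock {\em Trans. Amer. Math. Soc.}, 349:3401--3408, 1997.

\bibitem{mu99}
D.~Mumford.
\newblock {\em The Red Book of Varieties and Schemes}.
\newblock Lecture Notes in Mathematics 1358. Springer-Verlag, Berlin,
second edition, 1999.

\bibitem{ro00}
J.~Rosenthal and X.~Wang.
\newblock Eigenvalue completions by affine varieties.
\newblock {\em Proc. Amer. Math. Soc.}, 128:643--646, 2000.

\bibitem{ro01}
J.~Rosenthal and X.~Wang.
\newblock The multiplicative inverse eigenvalue problem over an
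algebraically closed field.
\newblock {\em SIAM J. Matrix Anal. Appl.}, 23:517--523, 2001.
\newblock Our numbering and comments refer to the version
arXiv:math/0009163.

\bibitem{so86}
A.~R. Sourour.
\newblock A factorization theorem for matrices.
\newblock {\em Linear and Multilinear Algebra}, 19:141--147, 1986.

\end{thebibliography}

\end{document}
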